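\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\df}{\operatorname{df}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\lfl}{\lfloor}
\newcommand{\rfl}{\rfloor}

\begin{document}

\title[Deodhar's inequality in every degree]{Deodhar's inequality in every degree:\\ Bruhat graphs and sums of $R$-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

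\begin{abstract}
Let $[x,w]$ be a Bruhat interval of length $\ell$ in a crystallographic Coxeter group, and expand $\sum_{x\le v\le w}R_{xv}(q)$ in powers of $q-1$. Deodhar's inequality bounds the linear coefficient from below, and Kobayashi bounded the quadratic one. We obtain:
(1) the lower bound $\binom{\ell}{k}$ for the $k$-th coefficient for every $k$, with a sharp additional term proportional to the defect,
(2) the exact range of $k$ in which this inequality detects rational singularities,
(3) a sharp lower bound for the number of edges along which Kazhdan-Lusztig polynomials strictly decrease.
The key step is an inequality between degrees of sums over increasing Bruhat paths, which comes from the fiber dimension theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deodhar \cite{deodhar1} conjectured that, in the Bruhat graph of an interval $[x,w]$, the number of edges leaving $x$ is at least the length $\ell(x,w)$. Proofs were given by Carrell-Peterson \cite{carrell} and Polo \cite{polo}, and for all Coxeter groups by Dyer \cite{dyer2}. The difference of the two numbers is the \emph{defect} $\df(x,w)$. It governs rational smoothness: the Kazhdan-Lusztig polynomial $P_{xw}$ equals $1$ exactly when $\df(z,w)=0$ for all $z\in[x,w]$.

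Kobayashi \cite{kob1} observed that Deodhar's inequality is the case $k=1$ of
\begin{equation}\label{eq:star}
[(q-1)^k]\Bigl(\sum_{x\le v\le w}R_{xv}(q)\Bigr)\ \ge\ \binom{\ell(x,w)}{k}.
\end{equation}
He proved the case $k=2$ for crystallographic groups, and showed that $[u,w]$ is singular if and only if this case is strict for some $x\in[u,w]$ \cite[Theorem 6.2]{kob1}. Later he called these \emph{higher Deodhar inequalities} and left the cases $k\ge3$ as an open problem \cite[Section 5]{kob2}.

One can also try to detect singularities at the bottom vertex alone. The computation in \cite{kob1} shows that equality for $k=2$ means that the defect vanishes at $x$ and at its upper neighbors. The \emph{lookup conjecture} of Boe-Graham \cite{bg1} predicts that this forces rational smoothness. Gaetz-Gao \cite{gg} recently proved it for finite Weyl groups and, using \cite{bg2}, in type $\widetilde A_n$.

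This article settles \eqref{eq:star} for all crystallographic groups. There are three main results.
\begin{itemize}
\item The inequality \eqref{eq:star} holds for every $k$, and the gap is bounded below by a sharp multiple of the defect (Theorem \ref{th1}).
\item Suppose that $[u,w]$ is singular, and let $q^h$ be the lowest nonconstant power in $P_{uw}$. Then \eqref{eq:star} is strict for some $x\in[u,w]$ if and only if $1\le k\le \ell(u,w)-h$ (Theorem \ref{th2}). For finite Weyl groups and type $\widetilde A_n$, we determine all pairs $(x,k)$ with equality (Corollary \ref{weyl}).
\item At least $\df(x,w)+2\deg P_{xw}$ edges $x\to v$ satisfy $P_{xw}\ne P_{vw}$ (Theorem \ref{th3}). For singular $[x,w]$, the proof of \cite[Theorem 8.2]{kob1} gives $\df(x,w)+1$.
\end{itemize}

The proof of \eqref{eq:star} is modelled on the classical induction showing that a polytope has at least as many faces of each dimension as a simplex. Dyer's increasing paths \cite{dyer1} play the role of faces. That argument needs a facet missing a given vertex, and a Bruhat interval may have no such coatom. We replace it by a divisor in an attracting set of a torus action \cite{bb}. Torus actions already underlie the proof of Deodhar's inequality in \cite{carrell}. The link between Bruhat paths and attracting sets is also not new: see Deodhar's decomposition \cite{deodhar2} and, recently, \cite{ggzz}.

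Two things are not proved here. We could not remove the crystallographic hypothesis of \cite{kob1} from the first two results, so the question of \cite{kob2} remains open for $H_3$ and $H_4$. Nor do we prove new cases of the lookup conjecture.

Sections \ref{s2}--\ref{s4} collect notation and background on $R$-polynomials and rational smoothness. Section \ref{s5} contains the one geometric argument. We prove \eqref{eq:star} in Section \ref{s6} and study equality in Section \ref{s7}. Section \ref{s8} deals with Kazhdan-Lusztig polynomials.

\section{Notation}\label{s2}

Our reference for Coxeter groups is \cite{bjbr}. Let $(W,S)$ be a Coxeter system with identity $e$, length function $\ell$ and Bruhat order $\le$. Since every Bruhat interval lies in a finitely generated parabolic subgroup, we take $S$ finite. Put $\ell(x,v)=\ell(v)-\ell(x)$. An \emph{edge} $x\to v$ is a pair such that $vx^{-1}$ is a reflection and $\ell(x,v)>0$. For $x\le z$, let $a(x,z)$ be the least number of edges in a directed path from $x$ to $z$. We fix $w\in W$ throughout, and \emph{all vertices, edges and paths are taken in $[e,w]$}.

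\begin{conv}\label{conv}
Until the end of Section \ref{s7}, $W$ is \emph{crystallographic}: the product of two distinct generators has order $2$, $3$, $4$, $6$ or $\infty$.
\end{conv}

Thus $W$ is the Weyl group of a generalized Cartan matrix. Let $\h$ be a real realization of this matrix, with linearly independent simple roots in $\h^*$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of real roots, and $s_\beta$ the reflection in $\beta$. Fix $\rho\in\h$ on which all positive roots are positive. The \emph{label} of an edge $x\to s_\beta x$ is the root $\beta\in\Phi^+$. The set $N(v)=\Phi^+\cap v\Phi^-$ consists of the labels of the $\ell(v)$ edges entering $v$.

For $f\in\mathbb{Q}[q]$, we write $[(q-1)^k](f)$ for the coefficient of $(q-1)^k$ in the expansion of $f$ at $q=1$. The relation $f\le_{q-1}g$ means that each such coefficient of $g-f$ is nonnegative. The polynomials $f\ge_{q-1}0$ include $q$ and $q-1$, and are closed under sums and products. If $0\le_{q-1}f\le_{q-1}g$, then $\deg f\le\deg g$, and each power of $q-1$ dividing $g$ divides $f$. We set $\deg0=-\infty$.

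\section{$R$-polynomials and increasing paths}\label{s3}

Let $R_{xv}(q)$ be the $R$-polynomials of $W$ \cite{kl}, \cite[Section 5.1]{bjbr}. Recall that $\deg R_{xv}=\ell(x,v)$ for $x\le v$.

\begin{defn}
For $x\le w$, set
\[
F_{xw}=\sum_{x\le v\le w}R_{xv},\qquad E_{xw}=F_{xw}-q^{\ell(x,w)},\qquad \eps_k(x,w)=[(q-1)^k](E_{xw}).
\]
\end{defn}

So $\deg F_{xw}=\ell(x,w)$, and \eqref{eq:star} says that $\eps_k(x,w)\ge0$.

Given $\mu\in\h$, the \emph{slope} of a positive root $\beta$, or of an edge with label $\beta$, is $\beta(\mu)/\beta(\rho)$. Call $\mu$ \emph{generic} if distinct positive roots have distinct slopes. This excludes countably many hyperplanes, so generic elements are dense.

For generic $\mu$, the order by slope is a reflection order in the sense of \cite{dyer1}. Indeed, the roots of a dihedral reflection subgroup lie in a plane, and the inversion set of each element $y$ of that subgroup is cut out among its positive roots by the condition $\beta(y\rho)<0$. Hence the slope is monotone along the standard order of its reflections.

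For an edge $x\to v$, put
\[
\delta(x,v)=\frac{\ell(x,v)-1}{2}
\]
and give the edge the \emph{weight} $(q-1)q^{\delta(x,v)}$. The weight of a path is the product of the weights of its edges. A path is \emph{increasing} if the slopes of its edges increase strictly. Paths without edges are increasing and have weight $1$.

\begin{fact}[{Dyer \cite{dyer1}; see \cite[Section 5.3]{bjbr}}]\label{dyer}
For every generic $\mu$, the polynomial $R_{xv}$ is the sum of the weights of the increasing paths from $x$ to $v$.
\end{fact}

\begin{defn}
Fix a generic $\mu$. For $\tau\in\mathbb{R}$, let $F_x^{>\tau}$ be the sum of the weights of all increasing paths that start at $x$ and use only slopes $>\tau$. Define $F_x^{\ge\tau}$ in the same way.
\end{defn}

These polynomials are $\ge_{q-1}1$. We have $F_x^{>\tau}=1$ for $\tau\gg0$, and $F_x^{>\tau}=F_{xw}$ for $\tau\ll0$. As $\tau$ varies, $F_x^{>\tau}$ changes only at the slopes of the edges leaving $x$. If $x\to v$ has slope $\tau$, then splitting off the first edge gives
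\begin{equation}\label{eq:rec}
F_x^{\ge\tau}=F_x^{>\tau}+(q-1)\,q^{\delta(x,v)}F_v^{>\tau}.
\end{equation}

\section{Rational smoothness and singularities}\label{s4}

Let $\ol\ell(x,w)$ be the number of edges leaving $x$. The \emph{defect} is $\df(x,w)=\ol\ell(x,w)-\ell(x,w)$. Fact \ref{dyer} shows that
\[
\eps_0(x,w)=0,\qquad \eps_1(x,w)=\df(x,w).
\]
We use the following properties of the Kazhdan-Lusztig polynomials.

\begin{fact}\label{klf}
Let $x\le w$.
\begin{enumerate}
\item \cite{kl} We have $P_{ww}=1$, $P_{xw}(0)=1$, $\deg P_{xw}\le(\ell(x,w)-1)/2$ if $x<w$, and
\[
q^{\ell(x,w)}P_{xw}(q^{-1})=\sum_{x\le v\le w}R_{xv}(q)P_{vw}(q).
\]
\item \cite{bm,ew,plaza} If $x\le v\le w$, then $P_{xw}-P_{vw}$ has nonnegative coefficients.
\item \cite{carrell} $P_{xw}=1$ if and only if $\df(z,w)=0$ for all $z\in[x,w]$.
\end{enumerate}
\end{fact}

\begin{defn}
The interval $[x,w]$ is \emph{rationally smooth} if $P_{xw}=1$, and \emph{singular} otherwise. Its \emph{height} $h(x,w)$ is the least $i>0$ such that $q^i$ occurs in $P_{xw}$. It is $\infty$ if $P_{xw}=1$.
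\end{defn}

By Fact \ref{klf}, $h(x,w)\le h(v,w)$ for $x\le v\le w$. A singular interval has $1\le h(x,w)\le(\ell(x,w)-1)/2$, so its length is at least $3$. The next lemma is a local version of a theorem of Bj\"orner-Ekedahl \cite[Theorem D]{be}.

\begin{lem}\label{top}
If $[x,w]$ is rationally smooth, then $E_{xw}=0$. Otherwise $E_{xw}$ has degree $\ell(x,w)-h(x,w)$ and a positive leading coefficient.
\end{lem}

\begin{proof}
Write $\ell=\ell(x,w)$ and $h=h(x,w)$. By Fact \ref{klf}(1),
\[
E_{xw}=q^{\ell}\bigl(P_{xw}(q^{-1})-1\bigr)-\sum_{x\le v\le w}R_{xv}\,(P_{vw}-1).
\]
If $P_{xw}=1$, then all $P_{vw}$ equal $1$, and $E_{xw}=0$. Otherwise the first term has degree $\ell-h$ and a positive leading coefficient. A nonzero term of the sum has degree
\[
\ell-\ell(v,w)+\deg P_{vw}\le \ell-1-\deg P_{vw}\le\ell-1-h,
\]
since $\deg P_{vw}\ge h(v,w)\ge h$.
\end{proof}

\section{A degree inequality from Schubert varieties}\label{s5}

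Fix a generic $\mu$. This section shows that the degree rises by at most one in \eqref{eq:rec}.

\begin{prop}\label{key}
If the edge $x\to v$ has slope $\tau$, then
\[
\delta(x,v)+\deg F_v^{>\tau}\le\deg F_x^{>\tau}.
\]
\end{prop}

The proof uses two lemmas. Put $\lambda_\tau=\tau\rho-\mu$. A positive root is positive, zero or negative on $\lambda_\tau$ according as its slope is $<\tau$, $=\tau$ or $>\tau$. Let $n_\tau(u)$ be the number of roots in $N(u)$ of slope $<\tau$.

\begin{lem}\label{count}
If $x\to v$ has slope $\tau$, then $n_\tau(v)-n_\tau(x)=\delta(x,v)$.
\end{lem}

\begin{proof}
Let $\beta$ be the label, so that $s_\beta\lambda_\tau=\lambda_\tau$. Set $L(u)=\sum_{\gamma\in N(u)}\sgn\gamma(\lambda_\tau)$. The finite set $D=x\Phi^+\cap v\Phi^-$ consists of $N(v)\setminus N(x)$ and the negatives of the roots in $N(x)\setminus N(v)$. Hence
\[
L(v)-L(x)=\sum_{\gamma\in D}\sgn\gamma(\lambda_\tau).
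\]
The map $-s_\beta$ preserves $D$ and changes the sign of each term, so $L(v)=L(x)$. The only positive root vanishing on $\lambda_\tau$ is $\beta$, which lies in $N(v)$ but not in $N(x)$. Therefore $L(x)=2n_\tau(x)-\ell(x)$ and $L(v)=2n_\tau(v)-(\ell(v)-1)$. Comparing the two gives the claim.
\end{proof}

Let $X$ be the Schubert variety of $w$ in the flag variety of the complex Kac-Moody group. Let $H$ be the maximal torus, with Lie algebra $\h\otimes\mathbb{C}$. We identify $[e,w]$ with the set of $H$-fixed points of $X$.

\begin{fact}[{\cite[Chapters 6 and 7]{kumar}}]\label{geo}\hfill
\begin{enumerate}
\item $X$ is an $H$-stable closed subvariety of $\mathbb{P}(V)$ for a finite-dimensional $H$-module $V$.
\item $X$ is the disjoint union of the Schubert cells of the elements $u\le w$. The cell of $u$ is $H$-equivariantly a vector space with origin $u$ and weights $N(u)$, each of multiplicity one.
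\item For $\beta\in\Phi^+$, the root subgroup $U_\beta\cong\mathbb{C}$ acts algebraically on $X$, and $H$ normalizes it with weight $\beta$. If $x\to v$ has label $\beta$, then the orbit $U_\beta v$ is free, it is the axis of weight $\beta$ in the cell of $v$, and its closure is the curve $U_\beta v\sqcup\{x\}$.
\end{enumerate}
\end{fact}

For $\lambda\in\h$ and $p\in X$, define $\pi_\lambda(p)=\lim_{r\to-\infty}\exp(r\lambda)\,p$. Concretely, decompose a vector representing $p$ into eigenvectors of $\lambda$. Then $\pi_\lambda(p)$ is represented by the nonzero component of smallest eigenvalue. Let $X^\lambda$ be the fixed locus of $\exp(\mathbb{R}\lambda)$. We note three properties.
\begin{itemize}
\item[(a)] $\pi_\lambda$ retracts $X$ onto $X^\lambda$. By Fact \ref{geo}(2), $X^\lambda$ meets the cell of $u$ in the span of the axes whose weights vanish on $\lambda$.
\item[(b)] If $C\subseteq X^\lambda$ is closed and connected, then $\pi_\lambda^{-1}(C)$ is locally closed and $\pi_\lambda$ is a morphism on it. Indeed, $C\subseteq\mathbb{P}(V_c)$ for a single eigenspace $V_c$, and $\pi_\lambda$ is a linear projection on $\mathbb{P}(V_{\ge c})\setminus\mathbb{P}(V_{>c})$.
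\item[(c)] $\pi_{\lambda'}=\pi_{\lambda'}\circ\pi_\lambda$ for all $\lambda'$ close to $\lambda$. Indeed, strict inequalities among the finitely many weights of $V$ persist near $\lambda$.
\end{itemize}

Put $Z_\tau(u)=\pi_{\lambda_\tau}^{-1}(u)$. Call $\tau$ \emph{critical} if it is the slope of an edge. If $\tau$ is not critical, then $X^{\lambda_\tau}=[e,w]$ by (a). So by (c), $Z_\tau(u)$ is constant on each interval of noncritical values. For critical $\tau$, let $Z_{\tau+}(u)$ and $Z_{\tau-}(u)$ be its values just above and just below $\tau$.

\begin{lem}\label{wall}
Let $\tau$ be critical. If $u$ lies on no edge of slope $\tau$, then $Z_{\tau+}(u)=Z_{\tau-}(u)$. If $x\to v$ has slope $\tau$, then
\begin{align}
\dim Z_{\tau+}(v)&=\dim Z_{\tau-}(v)+1,\label{eq:w1}\\
\dim Z_{\tau-}(x)&=\max\{\dim Z_{\tau+}(x),\ \dim Z_{\tau-}(v)+1\},\label{eq:w2}\\
\dim Z_{\tau-}(v)&\le\dim Z_{\tau+}(x).\label{eq:w3}
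\end{align}
\end{lem}

\begin{proof}
Let $\beta$ be the root of slope $\tau$, and write $\pi=\pi_{\lambda_\tau}$. By (a), the connected components of $X^{\lambda_\tau}$ are the curves $C=U_\beta v\sqcup\{x\}$, one for each edge $x\to v$ with label $\beta$, and the remaining points of $[e,w]$. For such a remaining point $u$, property (c) gives $Z_{\tau\pm}(u)=\pi^{-1}(u)$.

Now fix a curve $C$. Just above $\tau$, the points of $C\setminus\{x\}$ flow to $v$. Just below $\tau$, the points of $C\setminus\{v\}$ flow to $x$. Hence (c) gives
\begin{align*}
Z_{\tau+}(x)&=\pi^{-1}(x), & Z_{\tau+}(v)&=\pi^{-1}(C\setminus\{x\}),\\
Z_{\tau-}(v)&=\pi^{-1}(v), & Z_{\tau-}(x)&=\pi^{-1}(C\setminus\{v\}).
\end{align*}
Since $\beta(\lambda_\tau)=0$, the group $U_\beta$ commutes with $\exp(r\lambda_\tau)$, and therefore with $\pi$. It acts simply transitively on $C\setminus\{x\}$. Thus $\pi^{-1}(C\setminus\{x\})\cong U_\beta\times\pi^{-1}(v)$, compatibly with the projections to $C\setminus\{x\}\cong U_\beta$. This proves \eqref{eq:w1} and \eqref{eq:w2}.

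Let $Y$ be an irreducible component of $\pi^{-1}(v)$. It is $H$-stable because $H$ is connected. It is closed in $\pi^{-1}(v)$ and all its points flow to $v$, so $v\in Y$. Let $Y'$ be the closure of $U_\beta Y$ in $\pi^{-1}(C)$. Then $Y'$ is irreducible of dimension $\dim Y+1$. It contains $U_\beta v$, and hence $x$. So the morphism $\pi\colon Y'\to C$ to a curve has a nonempty fiber over $x$. By the fiber dimension theorem, this fiber has dimension at least $\dim Y$. It lies in $\pi^{-1}(x)$, which proves \eqref{eq:w3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We claim that, for every noncritical $\tau$ and every $u\le w$,
\begin{equation}\label{eq:dim}
\dim Z_\tau(u)=n_\tau(u)+\deg F_u^{>\tau}.
\end{equation}
For $\tau\gg0$, each Schubert cell flows to its origin, and both sides equal $\ell(u)$. Suppose that \eqref{eq:dim} holds just above a critical value $\tau$. If $u$ lies on no edge of slope $\tau$, neither side changes as we pass $\tau$.

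Let $x\to v$ have slope $\tau$. Just above $\tau$, the counts of inversions are $n_\tau(x)$ and $n_\tau(v)+1$. Just below, they are $n_\tau(x)$ and $n_\tau(v)$. So the hypothesis, \eqref{eq:w1} and Lemma \ref{count} give
\begin{align*}
\dim Z_{\tau+}(x)&=n_\tau(x)+\deg F_x^{>\tau},\\
\dim Z_{\tau-}(v)&=n_\tau(v)+\deg F_v^{>\tau}=n_\tau(x)+\delta(x,v)+\deg F_v^{>\tau}.
\end{align*}
No edge of slope $\tau$ leaves $v$, so $F_v^{\ge\tau}=F_v^{>\tau}$. Thus the second line is \eqref{eq:dim} for $v$ just below $\tau$. There is no cancellation in \eqref{eq:rec}, so \eqref{eq:w2} gives $\dim Z_{\tau-}(x)=n_\tau(x)+\deg F_x^{\ge\tau}$. This is \eqref{eq:dim} for $x$ just below $\tau$, and the claim follows by descending induction.

The two displayed formulas now hold for every edge. Substituting them into \eqref{eq:w3} proves the proposition.
\end{proof}

\section{Deodhar's inequality in every degree}\label{s6}

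\begin{thm}\label{th1}
Let $x<w$ and $\ell=\ell(x,w)$. Then
\[
\sum_{x\le v\le w}R_{xv}(q)\ \ge_{q-1}\ q^{\ell}+\frac{\df(x,w)}{2}\,(q-1)\bigl(q^{\lfl(\ell-1)/2\rfl}+q^{\lfl\ell/2\rfl}\bigr).
\]
In particular, \eqref{eq:star} holds for every $k$.
\end{thm}

Before the proof, we sort the edges into two types. Fix a generic $\mu$ and put
\[
E_x^{>\tau}=F_x^{>\tau}-q^{\deg F_x^{>\tau}},\qquad E_x^{\ge\tau}=F_x^{\ge\tau}-q^{\deg F_x^{\ge\tau}}.
\]

\begin{defn}
For an edge $x\to v$ of slope $\tau$, set
\[
c(x,v)=\delta(x,v)+\deg F_v^{>\tau},\qquad G(x,v)=q^{\delta(x,v)}E_v^{>\tau}.
\]
The edge is \emph{tight} if $c(x,v)=\deg F_x^{>\tau}$, and \emph{slack} otherwise.
\end{defn}

By Proposition \ref{key}, a slack edge has $c(x,v)<\deg F_x^{>\tau}$.

\begin{lem}\label{sum}
Let $x\le w$ and $\ell=\ell(x,w)$.
\begin{enumerate}
\item $0\le_{q-1}E_x^{>\tau}\le_{q-1}E_{xw}$ for all $\tau$. In particular, every $G(x,v)$ is $\ge_{q-1}0$.
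\item Exactly $\ell$ of the edges leaving $x$ are tight, and $c$ takes the values $0,1,\dots,\ell-1$ on them. The other $\df(x,w)$ edges are slack.
\item We have
\[
E_{xw}=(q-1)\Bigl(\sum_{x\to v\ \mathrm{slack}}q^{c(x,v)}+\sum_{x\to v}G(x,v)\Bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\to v$ have slope $\tau$. Write $d=\deg F_x^{>\tau}$, $c=c(x,v)$ and $G=G(x,v)$. Then \eqref{eq:rec} reads
\[
F_x^{\ge\tau}=q^d+E_x^{>\tau}+(q-1)(q^c+G),
\]
and this has degree $\max\{d,c+1\}$. If the edge is tight, the degree is $d+1$. Since $q^d+(q-1)q^d=q^{d+1}$, we get
\[
E_x^{\ge\tau}=E_x^{>\tau}+(q-1)G.
\]
If the edge is slack, the degree is $d$, and
\[
E_x^{\ge\tau}=E_x^{>\tau}+(q-1)(q^c+G).
\]

Let $\tau$ decrease from $+\infty$, where $E_y^{>\tau}=0$ for all $y$. By induction over the critical values, every increment above is $\ge_{q-1}0$. This proves (1), and adding up the increments at $x$ proves (3). Finally, $\deg F_x^{>\tau}$ goes from $0$ to $\ell$. It rises from $c$ to $c+1$ at each tight edge and is constant otherwise. This proves (2).
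\end{proof}

Part (1) already contains \eqref{eq:star}. To obtain the defect term, we compare $\mu$ with $-\mu$, which reverses the order of the slopes. Let $\ol c(x,v)$ be the number $c(x,v)$ computed with $-\mu$. The next lemma is the combinatorial form of a familiar inequality for the dimensions of attracting and repelling sets.

\begin{lem}\label{rev}
Every edge $x\to v$ satisfies $c(x,v)+\ol c(x,v)\ge\ell(x,w)-1$.
\end{lem}

\begin{proof}
Slopes will refer to $\mu$. Let $d_x(\tau)=\deg F_x^{>\tau}$. Let $\ol d_x(\tau)$ be the degree of the total weight of the decreasing paths from $x$ that use only slopes $<\tau$. By induction on $\ell(x,w)$, we prove the lemma together with
\begin{equation}\label{eq:ls}
d_x(\tau)+\ol d_x(\tau)\ge\ell(x,w)\quad\text{if no edge of slope $\tau$ leaves $x$.}
\end{equation}
Both are trivial for $x=w$. If $x\to v$ has slope $\tau$, then \eqref{eq:ls} applies to $v$ and $\tau$. Therefore
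\[
c(x,v)+\ol c(x,v)=2\delta(x,v)+d_v(\tau)+\ol d_v(\tau)\ge2\delta(x,v)+\ell(v,w)=\ell(x,w)-1.
\]

It remains to prove \eqref{eq:ls} for $x$. It holds for $\tau\ll0$. As $\tau$ increases, $\ol d_x$ never decreases, and $d_x$ drops only at the slope of a tight edge $x\to v$. Just after that slope, $d_x=c(x,v)$ and $\ol d_x\ge\ol c(x,v)+1$. So the sum is still at least $\ell(x,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $m=\df(x,w)$. If $m=0$, use Lemma \ref{sum}(1). Otherwise let $c_1,\dots,c_{2m}$ list the values of $c$ on the edges leaving $x$ that are slack for $\mu$, followed by the values of $\ol c$ on those that are slack for $-\mu$. Sum Lemma \ref{rev} over all $\ell+m$ edges, and remove the tight values using Lemma \ref{sum}(2). We obtain
\[
\sum_{i=1}^{2m}c_i\ge(\ell+m)(\ell-1)-2\binom{\ell}{2}=m(\ell-1).
\]
For each $j\ge0$, the function $c\mapsto\binom{c}{j}=[(q-1)^j](q^c)$ is nondecreasing and convex on the nonnegative integers. Jensen's inequality for its piecewise linear extension gives
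\[
\sum_{i=1}^{2m}q^{c_i}\ge_{q-1}m\bigl(q^{\lfl(\ell-1)/2\rfl}+q^{\lfl\ell/2\rfl}\bigr).
\]
Adding Lemma \ref{sum}(3) for $\mu$ and for $-\mu$ gives $2E_{xw}\ge_{q-1}(q-1)\sum_iq^{c_i}$. The theorem follows.
\end{proof}

Together with Lemma \ref{top}, this yields a test for rational smoothness by a single number.

\begin{cor}
For $x\le w$ and any real $r>1$, we have $\sum_{x\le v\le w}R_{xv}(r)\ge r^{\ell(x,w)}$. Equality holds if and only if $[x,w]$ is rationally smooth.
\end{cor}

The term $E_{xw}$ also grows along every edge.

\begin{prop}\label{edge}
If $x\to v$, then $E_{xw}\ge_{q-1}(q-1)\,q^{\delta(x,v)}E_{vw}$. In particular, $\eps_k(x,w)\ge\eps_{k-1}(v,w)$ for all $k\ge1$.
\end{prop}

\begin{proof}
A positive root is negative on $v\rho$ if it lies in $N(v)$, and positive on $v\rho$ otherwise. Choose a generic $\mu$ close to $v\rho$. Then the slope $\tau$ of $x\to v$ is negative, while the finitely many edges leaving $v$ have positive slopes. Hence $F_v^{>\tau}=F_{vw}$ and $G(x,v)=q^{\delta(x,v)}E_{vw}$. Now apply Lemma \ref{sum}(3).
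\end{proof}

\begin{ex}\label{quadric}
Let $h\ge1$ and let $W$ have type $D_{h+2}$, where $D_3=A_3$. The Schubert divisor in the quadric of dimension $2h+2$ is a cone, singular only at its vertex. Let $w$ and $x$ be the longest coset representatives of this divisor and of its vertex. Then $\ell(x,w)=2h+1$, $P_{xw}=1+q^h$, and $P_{vw}=1$ for $x<v\le w$; see \cite{boe}. Fact \ref{klf}(1) gives
\[
E_{xw}=(q-1)q^h,\qquad \df(x,w)=1.
\]
So Theorem \ref{th1} is an equality here, in all coefficients at once.
\end{ex}

Convention \ref{conv} is essential to our proofs only in Proposition \ref{key}. The statement of that proposition makes sense for any Coxeter group in its geometric representation. A positive answer to the next question would therefore extend Theorems \ref{th1}, \ref{th2} and \ref{one} to all Coxeter groups.

\begin{ques}
Does Proposition \ref{key} hold when $W$ is not crystallographic?
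\end{ques}

\section{Criteria for singularities}\label{s7}

The next theorem identifies the degrees in which the criterion of \cite[Theorem 6.2]{kob1} is valid.

\begin{thm}\label{th2}
Let $[u,w]$ be singular. Then $\eps_k(x,w)>0$ for some $x\in[u,w]$ if and only if
\[
1\le k\le\ell(u,w)-h(u,w).
\]
Consequently, for any $u<w$ and any $k$ with $1\le k\le\lfl\ell(u,w)/2\rfl+1$, the interval $[u,w]$ is singular if and only if \eqref{eq:star} is strict for some $x\in[u,w]$.
\end{thm}

We begin with the vertices at which the height jumps.

\begin{lem}\label{jump}
Suppose that $[z,w]$ is singular of height $h$, and that $h(v,w)>h$ for every edge $z\to v$. Then $\eps_k(z,w)>0$ for $1\le k\le\ell(z,w)-h$.
\end{lem}

\begin{proof}
Write $\ell=\ell(z,w)$ and fix a generic $\mu$. By Lemmas \ref{sum}(1) and \ref{top}, each edge $z\to v$ satisfies
\[
\deg G(z,v)\le\delta(z,v)+\ell(v,w)-h-1\le\ell-h-2.
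\]
On the other hand, $\deg E_{zw}=\ell-h$. So by Lemma \ref{sum}(3), some slack edge has $c(z,v)=\ell-h-1$. The same formula then gives $E_{zw}\ge_{q-1}(q-1)q^{\ell-h-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $h=h(u,w)$. For $x\in[u,w]$ we have $\eps_0(x,w)=0$, and $\deg E_{xw}\le\ell(u,w)-h$ by Lemma \ref{top}. So the condition on $k$ is necessary.

Conversely, let $z\in[u,w]$ be maximal with $h(z,w)=h$. If $1\le k\le\ell(z,w)-h$, take $x=z$ and use Lemma \ref{jump}. If $\ell(z,w)-h<k\le\ell(u,w)-h$, choose $x\in[u,z]$ with $\ell(x,w)=k+h$. Then $h(x,w)=h$ by monotonicity, and $\eps_k(x,w)$ is the positive leading coefficient of $E_{xw}$.

For the last statement, a singular interval satisfies $\ell(u,w)-h\ge\lfl\ell(u,w)/2\rfl+1$. In a rationally smooth interval, all $E_{xw}$ vanish.
\end{proof}

\begin{rmk}\label{opt}
The bound $\lfl\ell(u,w)/2\rfl+1$ is optimal for every length at least $3$. Example \ref{quadric} has length $2h+1$ and height $h$. Its product with an interval of length one has length $2h+2$ and height $h$.
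\end{rmk}

We now keep the bottom vertex fixed.

\begin{defn}
For a singular interval $[x,w]$, let
\[
\nu(x,w)=\min\{a(x,z)\mid z\in[x,w],\ \df(z,w)>0\}.
\]
This is well defined by Fact \ref{klf}(3). We say that $W$ has the \emph{lookup property} if $\nu\le1$ for all its singular intervals.
\end{defn}

\begin{fact}[{Gaetz-Gao \cite[Corollaries 1.3 and 1.4]{gg}}]\label{lookup}
Finite Weyl groups and the affine Weyl groups of type $\widetilde A_n$ have the lookup property.
\end{fact}

\begin{thm}\label{one}
Let $[x,w]$ be singular. Write $\ell=\ell(x,w)$, $h=h(x,w)$ and $\nu=\nu(x,w)$.
\begin{enumerate}
\item $\eps_k(x,w)=0$ if $k\le\nu$ or $k>\ell-h$.
\item $\eps_k(x,w)>0$ if $\nu<k\le\lfl(\ell+\nu)/2\rfl+1$ or $k=\ell-h$.
\item If $W$ has the lookup property, then $\eps_k(x,w)>0$ for $2\le k\le\ell-h$.
\end{enumerate}
\end{thm}

\begin{proof}
The assertions for $k\ge\ell-h$ in (1) and (2) are Lemma \ref{top}.

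(1) We show by induction on $j$ that $(q-1)^{j+1}$ divides $E_{yw}$ whenever $\df(z,w)=0$ for all $z\in[y,w]$ with $a(y,z)<j$. For $j=0$, this says $\eps_0(y,w)=0$. Let $j\ge1$. Then no slack edge leaves $y$, and every upper neighbor $v$ of $y$ satisfies the hypothesis for $j-1$. So $(q-1)^j$ divides $E_{vw}$, and by Lemma \ref{sum}(1) it divides $G(y,v)$. Lemma \ref{sum}(3) completes the induction. Now take $y=x$ and $j=\nu$.

(2) Choose a path with $\nu$ edges from $x$ to a vertex $z$ of positive defect. Apply Proposition \ref{edge} along this path, and Theorem \ref{th1} at $z$:
\[
E_{xw}\ge_{q-1}(q-1)^{\nu}q^{(\ell(x,z)-\nu)/2}E_{zw}\ge_{q-1}\tfrac12(q-1)^{\nu+1}q^{\lfl(\ell-\nu)/2\rfl}.
\]
The last polynomial has positive coefficients for $\nu<k\le\lfl(\ell+\nu)/2\rfl+1$.

(3) The case $k=2$ follows from (2), since $\nu\le1$ and $\ell\ge3$. For $k\ge3$ we use induction on $\ell$. If $h(v,w)>h$ for all edges $x\to v$, Lemma \ref{jump} applies. Otherwise, by monotonicity, some $v\le w$ covering $x$ has $h(v,w)=h$. Then $2\le k-1\le\ell(v,w)-h$, so $\eps_{k-1}(v,w)>0$ by induction. Proposition \ref{edge} gives $\eps_k(x,w)>0$.
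\end{proof}

\begin{cor}\label{weyl}
Let $W$ be a finite Weyl group or of type $\widetilde A_n$, and let $x<w$. Then \eqref{eq:star} is strict exactly in the following two cases:
\begin{itemize}
\item $k=1$ and $\df(x,w)>0$;
\item $[x,w]$ is singular and $2\le k\le\ell(x,w)-h(x,w)$.
\end{itemize}
In particular, equality in \eqref{eq:star} at $x$ alone, for any one $k$ with $2\le k\le\lfl\ell(x,w)/2\rfl+1$, is equivalent to rational smoothness of $[x,w]$.
\end{cor}

\begin{proof}
Combine Fact \ref{lookup}, Theorem \ref{one} and Lemma \ref{top}.
\end{proof}

\begin{rmk}
The case $k=2$ of Corollary \ref{weyl} already follows from \cite{kob1} and \cite{gg}. The hypothesis in Theorem \ref{one}(3) is necessary, because $\eps_2(x,w)=0$ when $\nu\ge2$. Whether all crystallographic groups satisfy it is open; \cite[Theorem 1.2]{gg} reduces this to rank three.
\end{rmk}

\begin{ex}\label{b3}
Let $W$ have type $B_3$, with generators $r,s,t$ and relations $(st)^4=(rs)^3=(rt)^2=e$. Take $x=sts$ and $w=stsrsts$. The rank sizes of $[x,w]$ are $1,4,6,4,1$. The only edges leaving $x$ go to the atoms $stst$, $strs$, $rsts$ and $stsr$, so $\df(x,w)=0$. The first two atoms have defect $1$. The last two are rationally smooth and adjacent to $w$.

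There are two paths with two edges from $x$ to $w$, and one of them is increasing. Fact \ref{dyer} gives
\[
F_{xw}=q^4+q(q-1)^2.
\]
Hence $\nu=1$ and $P_{xw}=1+q$, and \eqref{eq:star} is strict exactly for $k=2,3$. Thus $k=1$ cannot be allowed in the last statement of Corollary \ref{weyl}.
\end{ex}

\section{The number of strict inequalities of KL polynomials}\label{s8}

In this section $W$ is an arbitrary Coxeter group. Following \cite{kob1}, call an edge $x\to v$ \emph{strict} if $P_{xw}\ne P_{vw}$. We count strict edges using the sheaves of Braden-MacPherson and Williamson's local hard Lefschetz theorem.

We take roots in the real realization of \cite{williamson}. Let $A$ be the polynomial ring of this realization, graded so that roots have degree one. Evaluation on the line through a strictly dominant coweight gives a map $A\to\mathbb{R}[z]$, which sends each positive root to a positive multiple of $z$.

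\begin{fact}\label{sheaf}
There are graded free $A$-modules $M_x$ for $x\le w$ with the following properties.
\begin{enumerate}
\item \cite{bm,fiebig,ew} The module $M_x$ has $p_i$ basis elements of degree $i$, where $P_{xw}=\sum_ip_iq^i$. For each edge $x\to v$ with label $\beta$, there is a surjection $M_x\to M_v/\beta M_v$ of graded modules.
\item \cite[Theorem 1.1]{williamson} Let $M_x^!\subseteq M_x$ be the costalk, that is, the intersection of the kernels of these surjections and of the submodules $\beta M_x$ for $\beta\in N(x)$. Then
\[
(M_x/M_x^!)\otimes_A\mathbb{R}[z]\ \cong\ \bigoplus_i\bigl(\mathbb{R}[z]/(z^{\ell(w)-2i})\bigr)^{\oplus p_i}.
\]
\end{enumerate}
\end{fact}

\begin{thm}\label{th3}
For $x\le w$, at least $\df(x,w)+2\deg P_{xw}$ of the edges leaving $x$ are strict.
\end{thm}

\begin{proof}
Let $n$ be the number of edges leaving $x$ that are not strict. Let $x\to v$ be one of them, with label $\beta$. Then $M_x/\beta M_x\to M_v/\beta M_v$ is a surjection of graded free $A/(\beta)$-modules of the same graded rank. So it is an isomorphism, and $M_x^!\subseteq\beta M_x$.

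This inclusion also holds for the $\ell(x)$ roots $\beta\in N(x)$. These $\ell(x)+n$ roots are pairwise non-proportional and $M_x$ is free. Hence $M_x^!\subseteq fM_x$, where $f$ is their product.

It follows that the image of $M_x^!$ in the free module $M_x\otimes_A\mathbb{R}[z]$ is divisible by $z^{\ell(x)+n}$. So every invariant factor of the quotient is divisible by $z^{\ell(x)+n}$. By Fact \ref{sheaf}(2), one of these factors is $z^{\ell(w)-2\deg P_{xw}}$. Therefore $n\le\ell(x,w)-2\deg P_{xw}$, and the number of strict edges is
\[
\ol\ell(x,w)-n\ge\df(x,w)+2\deg P_{xw}.\qedhere
\]
\end{proof}

The bound is attained in Example \ref{b3}. There $\df(x,w)=0$ and $\deg P_{xw}=1$, and the strict edges are the two that go to $rsts$ and $stsr$.

\end{document}
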